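\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Ric{\operatorname{Ric}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\db{\bar\partial}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\hl{\hbar^\gamma(\log\hbar)^l}

\begin{document}

\title[The Bergman kernel on conic K\"ahler manifolds]{The Bergman Kernel on Conic K\"ahler Manifolds and Application to K\"ahler--Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Tian--Yau--Zelditch expansion to all orders, uniform up to the singular set, for polyhomogeneous K\"ahler metrics with an arbitrary cone angle along a smooth divisor, or with isolated Ricci-flat cone points. The classical series is completed by a boundary layer in real powers of the tensor exponent. As an application, we find the first two terms explicitly for conic K\"ahler--Einstein metrics and derive a local Riemann--Roch formula.
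\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$, let $D\subset X$ be a subvariety, and let $(L,h)$ be a Hermitian holomorphic line bundle on $M=X\setminus D$. We write $dd^c=\frac{i}{2\pi}\partial\db$ and call $(M,L,h)$ \emph{conic} if the following hold.
\begin{itemize}
\item $M$ is smooth and $\omega=c_1(L,h)$ is a K\"ahler form.
\item Each connected component of $D$ is either a smooth hypersurface in the regular part of $X$ (an \emph{edge}) or, if $n\ge2$, a point (a \emph{tip}).
\item Near each point of $D$, the manifold $M$ is biholomorphic to a chart
\[U=\{r<r_0\}\times\{|w|<1\}\subset\cC\times\mathbb C^m,\]
with $D$ at $r=0$. Here $\cC=(0,\infty)_r\times\mathcal Y_\theta$ is a Ricci-flat K\"ahler cone with compact link $\mathcal Y$ and K\"ahler form $dd^cr^2$.
\item At a tip $m=0$. At an edge $m=n-1$, $\cC=\mathbb C_z\setminus0$, $r=|z|^\beta$ and $\theta=\arg z$. The cone angle $2\pi\beta>0$ is arbitrary.
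\item $L$ has a holomorphic frame on $U$ of squared norm $|z|^{-2\alpha}e^{-\varphi}$, where $\alpha\in\mathbb R$ and
\begin{equation}\label{pot}
\varphi=\varphi_0(w)+e^{\psi(w)}r^2+\sum_{\beta<j\le2\beta}\Re\big(c_j(w)z^j\big)+\tilde\varphi .
\end{equation}
The functions $\varphi_0,\psi,c_j$ are smooth, and $\omega_D=dd^c\varphi_0>0$.
\item $\tilde\varphi\sim\sum r^\mu(\log r)^l\varphi_{\mu,l}(\theta,w)$ with all $\mu>2$. The coefficients are smooth, only finitely many terms have $\mu$ below a given bound, and the expansion may be differentiated in $\log r$, $\theta$ and $w$.
\end{itemize}
At a tip, everything involving $z$ or $w$ is omitted, here and below, so that $\varphi=r^2+\tilde\varphi$.

The K\"ahler--Einstein metrics with cone angle $2\pi\beta<2\pi$ along a smooth divisor \cite{Don2,JMR} have potentials of this form. So do the Calabi--Yau metrics of Hein--Sun \cite{HS}, for instance on a nodal quintic. See Section \ref{sec:ex}. The parameter $\alpha$ allows $L=K_M^{\pm1}$ when $\beta$ is irrational.

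\subsection{The Bergman kernel}

Put $dV=\omega^n/n!$. The Bergman kernel on the diagonal, or Bergman density, is
\[\rho_k(x)=\sup\Big\{|g(x)|^2_{h^k}:\ g\in H^0(M,L^k),\ \int_M|g|_{h^k}^2\,dV\le1\Big\}.\]
When $D=\emptyset$, the work of Tian, Catlin, Zelditch and Lu \cite{Ti,Cat,Ze,Lu} gives
\begin{equation}\label{tyz}
k^{-n}\rho_k\sim\sum_{j\ge0}k^{-j}a_j,\qquad a_0=1,\quad a_1=S/2 .
\end{equation}
Here $S=\operatorname{tr}_\omega\Ric\omega$, with $\Ric\omega=-dd^c\log\omega^n$. Each $a_j$ is a universal polynomial in the curvature and its derivatives, and $a_j[c\omega]=c^{-j}a_j[\omega]$. This expansion is the basis of K\"ahler quantization \cite{Don1}.

Our problem is to find its counterpart for conic metrics. The $a_j$ are then in general unbounded, and \eqref{tyz} fails at leading order within distance $k^{-1/2}$ of $D$. To describe that layer we set
\[\hbar=k^{-1/2},\qquad \varrho=e^{\psi(w)/2}r,\qquad s=\varrho/\hbar .\]
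At an edge, we also define $\nu_k\in(0,1]$ by $\nu_k\equiv\beta-k\alpha \pmod 1$.

The leading term will be the Bergman density $B$ of the exact cone, evaluated at radius $s$. At an edge it is the Mittag-Leffler type function
\begin{equation}\label{ML}
B=B_\nu(t)=\frac{e^{-t}}\beta\sum_{j\ge0}\frac{t^{\lambda_j-1}}{\Gamma(\lambda_j)},\qquad \lambda_j=\frac{j+\nu}\beta,\quad t=s^2,
\end{equation}
with $\nu=\nu_k$. It may vanish or blow up at $s=0$, so we measure all errors relative to $B$.

Let $\mathcal E$ be the additive semigroup generated by $0$, $1$, and the numbers $j/\beta-1$ and $\mu-2$ coming from \eqref{pot}. It is discrete. We denote its least positive element by $\gamma_0\le1$. A sum over $\gamma$ always runs over $\gamma\in\mathcal E$ and over finitely many integers $l\ge0$ for each $\gamma$, with $l=0$ when $\gamma=0$. Fix a smooth function $\chi(s)$ equal to $0$ for $s\le1$ and to $1$ for $s\ge2$, and write $\jp s=(1+s^2)^{1/2}$.

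\begin{theorem}\label{thm:main}
Let $(M,L,h)$ be conic. Fix a chart $U$ and an integer $N\ge1$. There are functions $b_{\gamma,l}(s,\theta,w;\nu)$ such that, as $k\to\infty$,
\[
k^{-n}\rho_k=\chi(s)\sum_{j\le N}k^{-j}a_j+\sum_{\gamma\le2N}\hl\, b_{\gamma,l}(s,\theta,w;\nu_k)+O(k^{-N}B),
\]
uniformly up to $D$ on any smaller chart. They satisfy $|b_{\gamma,l}|\le C\jp s^{\gamma-2N-1}B$ uniformly in $\nu\in(0,1]$. In particular
\[\rho_k=k^nB\,\big(1+O(k^{-\eta})\big)\qquad\text{for every }\eta<\gamma_0/2 .\]
\end{theorem}

Theorem \ref{thm:full} identifies the $b_{\gamma,l}$ and includes estimates for all derivatives. On compact subsets of $M$ the series \eqref{tyz} holds unchanged.

To our knowledge, a complete uniform expansion was previously available only for orbifolds and for explicitly solvable examples. The orbifold case is due to Dai--Liu--Ma \cite{DLM} and Song \cite{So}; see also \cite{RT,RK}. There one sums a smooth kernel over the local group, which at an edge requires $1/\beta\in\mathbb N$.

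For general angles on Riemann surfaces, Coman--Klevtsov--Marinescu \cite{CKM} obtained the leading term outside a shrinking neighbourhood of the cone points, and computed the kernel of the sphere with two cone points. The profile \eqref{ML} appears in the work of Can--Chiu--Laskin--Wiegmann \cite{CCLW} on quantum Hall states. Related scaling limits for planar polynomial ensembles are studied in \cite{AS}. Under Ricci curvature bounds, Gromov--Hausdorff methods give information at leading order \cite{DS,Zh}. Cusps of Riemann surfaces are treated in \cite{AMM} when the metric agrees exactly with the model near the puncture.

Our proof has three steps.
\begin{itemize}
\item For large $s$, we rescale by $\varrho$ and apply \eqref{tyz} with large parameter $s^2$.
\item For $s$ below a small power of $k$, we rescale by $\hbar$ and invert a Toeplitz operator on the exact cone.
\item We show that the two expansions match, and combine them.
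\end{itemize}
Matching requires $\hbar$ to vary while $\nu$ stays fixed, which is impossible on $M$. We therefore work with a local problem in which $\hbar$ and $\nu$ are independent, and keep all estimates uniform as $\nu\to0$.

The division into regimes according to $r/\hbar$ is the one used for semiclassical resolvents on cones by Hintz \cite{Hin} and Chen \cite{Che}. For smooth metrics, perturbation of the Bargmann--Fock model is used in \cite{DLM,HKSX}.

\subsection{K\"ahler--Einstein metrics and Riemann--Roch}

For canonical metrics, all corrections larger than $1/k$ disappear once the profile is written in terms of the true distance to $D$.

\begin{theorem}\label{thm:csck}
Let $(M,L,h)$ be conic, with $S$ constant. Near an edge with $0<\beta<1$, put $t=\pi k\operatorname{dist}(x,D)^2$ and $B=B_{\nu_k}(t)$. Then for some $\eta>0$, uniformly up to $D$,
\[
\rho_k=k^nB+k^{n-1}\Big(\frac S2B-\frac H{12}\,t^2\big(3B''+2B'\big)\Big)+O(k^{n-1-\eta}B).
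\]
Here $H$ is any smooth extension of the function $S-S_D+2\operatorname{tr}_{\omega_D}dd^c\psi$ on the edge, where $S_D=\operatorname{tr}_{\omega_D}\Ric\omega_D$. If $\Ric\omega=\kappa\omega$, then $H=S_D-(n-2)\kappa$ on the edge.
\end{theorem}

After integration, the boundary layer contributes a measure on $D$ to the second coefficient.

\begin{theorem}\label{thm:RR}
Let $(M,L,h)$ be conic, with edges $D_i$ of angles $2\pi\beta_i$, and let $f$ be H\"older continuous for the distance of $\omega$. Then $S$ is integrable, and for some $\eta>0$
\begin{multline*}
\int_Mf\rho_k\,dV=k^n\int_Mf\,dV+\frac{k^{n-1}}2\int_MfS\,dV\\
+k^{n-1}\sum_i\Big(\frac{1+\beta_i}2-\nu_{k,i}\Big)\int_{D_i}f\,\frac{\omega_D^{n-1}}{(n-1)!}+O(k^{n-1-\eta}).
\end{multline*}
\end{theorem}

If $\alpha=0$ and $\beta\le1$, the coefficient on the edge is $(1-\beta)/2$. The second term is then half the trace of the Ricci current of $\omega$ on $X$.

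Ross--Thomas \cite{RT} showed that on a cyclic orbifold a weighted sum of consecutive Bergman densities has no boundary layer at leading order. This does not extend to any other angle.

\begin{corollary}\label{cor:RT}
If $k^{-n}\sum_{i=0}^pc_i\rho_{k+i}\to1$ uniformly on $M$ for some real constants $c_i$, then $1/\beta$ is an integer at every edge.
\end{corollary}

We do not treat divisors with crossings, and our constants depend on $\beta$.

\subsection*{Outline}
Section \ref{sec:loc} contains the localization lemmas, and Section \ref{sec:resc} introduces the model and the local problem. The two regimes are treated in Sections \ref{sec:out} and \ref{sec:in} and combined in Section \ref{sec:true}. The applications are proved in Section \ref{sec:app}.

\section{The abstract localization}\label{sec:loc}

Consider a Hermitian manifold with a Hermitian holomorphic line bundle and a measure whose density is locally bounded above and below. Let $P$ be the orthogonal projection onto the holomorphic $L^2$ sections. We call these data a \emph{$\Lambda$-space} if
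\[\|g-Pg\|\le\Lambda\|\db g\|\qquad\text{whenever }g,\db g\in L^2.\]
The left side is the distance from $g$ to the holomorphic sections. Hence replacing the measure by a comparable one only changes $\Lambda$.

We use the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 4.1]{Dem} in the following form. Let $\varpi$ be a K\"ahler form on a manifold which admits some complete K\"ahler metric. If a Hermitian line bundle $E$ and a smooth volume form $\Omega$ satisfy
\begin{equation}\label{dem}
c_1(E)+\Ric\Omega\ge\varpi/2,
\end{equation}
then $(\varpi,E,\Omega)$ is a $\Lambda$-space with an absolute constant $\Lambda$.

The first lemma is the Combes--Thomas argument \cite{CT}.

\begin{lemma}\label{lem:CT}
On a $\Lambda$-space, $\|e^fPe^{-f}\|\le2$ for every bounded real Lipschitz function $f$ with $|df|\le1/(4\Lambda)$.
\end{lemma}

\begin{proof}
Give $\db$ its maximal domain. The self-adjoint operator $\mathsf A=\left(\begin{smallmatrix}0&\db^*\\ \db&0\end{smallmatrix}\right)$ has no spectrum in $0<|\lambda|<1/\Lambda$. Multiplication by $e^{\pm f}$ preserves its domain, and $\|e^f\mathsf Ae^{-f}-\mathsf A\|\le1/(4\Lambda)$. Thus the resolvent of $e^f\mathsf Ae^{-f}$ has norm at most $4\Lambda$ on the circle $|\lambda|=1/(2\Lambda)$. The corresponding Riesz projection has norm at most $2$, and its upper left entry is $e^fPe^{-f}$.
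\end{proof}

Let $\mathcal N$ be a neighbourhood of a point $x$. Evaluation at $x$ of holomorphic sections in $L^2(\mathcal N)$ is represented, in a unit frame at $x$, by a vector $v$. We extend $v$ by zero and call it a \emph{reproducing vector}. Then $\|v\|^2$ is the Bergman density of $\mathcal N$ at $x$, and $\|Pv\|^2$ is that of the whole space.

\begin{lemma}\label{lem:comp}
Suppose that two $\Lambda$-spaces share an open set $\cO$ on which their bundles and $L^2$ norms agree. Let $\ell\ge2$, and let $f:\cO\to[0,\ell]$ be a function whose extension by $\ell$ is Lipschitz with $|df|\le1$ on both spaces. If $v$ vanishes outside $\{f=0\}$, then
\[\big|\|P_1v\|^2-\|P_2v\|^2\big|\le C_\Lambda e^{-\ell/(4\Lambda)}\|v\|^2 .\]
\end{lemma}

\begin{proof}
Put $K_i=P_iv$ and $\zeta=\min\{1,(\ell-1-f)_+\}$. Then
\[\|K_1\|^2=\langle\zeta K_1,v\rangle=\langle\zeta K_1,K_2\rangle+\langle(1-P_2)\zeta K_1,v\rangle .\]
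The last term is at most $\Lambda\|K_1\db\zeta\|\|v\|$ in modulus. Since $f\ge\ell-2$ where $d\zeta\ne0$, Lemma \ref{lem:CT} bounds it by $C_\Lambda e^{-\ell/(4\Lambda)}\|v\|^2$. Exchanging the two spaces conjugates $\langle\zeta K_1,K_2\rangle$. Now take real parts and subtract.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that on a coordinate ball $\{|\zeta|<1\}$ a $\Lambda$-space is given by the weight $e^{-t\phi}$, the metric $t\,dd^c\phi$ and its volume form. Here $t\ge1$ is real, $\phi$ ranges over a bounded subset of $C^\infty$, and $dd^c\phi$ is uniformly positive. Then the Bergman density at $0$ is
\[\sum_{j<J}t^{-j}a_j[dd^c\phi](0)+O(t^{-J})\qquad\text{for every }J\ge0 .\]
There is a reproducing vector at $0$ of bounded norm, supported in $|\zeta|\le t^{-1/2}$.
\end{lemma}

\begin{proof}
Remove the linear part of $\phi$ by a change of frame. The mean value inequality then gives the last assertion, and also the first one for bounded $t$.

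For large $t$, a linear change of coordinates and a change of frame turn the weight into $e^{-q\phi_1}$. Here $q=\lfloor t\rfloor$, and $\phi_1=|\zeta|^2+O(|\zeta|^3)$ is bounded in $C^\infty$. Cut off $\phi_1-\log(1+|\zeta|^2)$ in a small fixed ball and add the result to $\log(1+|\zeta|^2)$. This gives a $C^\infty$ bounded, uniformly positive family of metrics on $\mathcal O(1)\to\mathbb P^n$, whose weights equal $\phi_1$ near $0$.

The expansion \eqref{tyz} is uniform in such families \cite{DLM}, \cite[Theorem 4.1.1]{MM}. By \eqref{dem} and Lemma \ref{lem:comp}, the two densities differ by $O(e^{-c\sqrt t})$. The homogeneity of the $a_j$ completes the proof.
\end{proof}

\section{The rescaled spaces}\label{sec:resc}

Fix a chart $U$, shrunk so that $\omega$ is comparable to $dd^c(r^2+|w|^2)$ on it. Estimates are stated on smaller charts $\{r<r_1\}\times\{|w|<r_2\}$, with $r_1<r_0$ and $r_2<1$. From now on $\hbar>0$ is small and $\nu\in(0,1]$ is an independent parameter. No constant depends on either of them.

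\subsection{The model cone}

On $\cC_Z\times\mathbb C^m_W$ put $R^2=r^2+|W|^2$ and $\omega_0=dd^cR^2$. The \emph{model} is the trivial bundle with weight $e^{-R^2}|Z|^{2(\nu-\beta)}$ and measure $\omega_0^n/n!$.

Both the model and $U$ admit complete K\"ahler metrics. At an edge they are Stein. At a tip one adds to $r^2$ a suitable convex increasing function of $\log r$. Since $\omega_0$ is Ricci-flat, the model is a $\Lambda$-space by \eqref{dem}. Applying Lemma \ref{lem:CT} to truncations of $p\log(A+R)$, with $A$ large, gives
\begin{equation}\label{wt}
\|\jp R^pP\jp R^{-p}\|\le C_p\qquad(p\ge0).
\end{equation}

Let $B$ be the Bergman density of the model at $\xi=(Z,0)$, where $Z=(s,\theta)$. At an edge the monomials $Z^jW^\sigma$ with $j\ge0$ form an orthogonal basis. Since $dd^c|Z|^{2\beta}=\frac\beta{2\pi}d(r^2)\wedge d\theta$, we have $\|Z^j\|^2=\beta\,\Gamma(\lambda_j)$. This gives \eqref{ML}.

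\begin{lemma}\label{lem:model}
We have $B\asymp1$ for $s\ge1$. For $s\le1$ we have $B\asymp1$ at a tip, and
\[B\asymp\nu s^{2\lambda_0-2}+s^{2\lambda_1-2}\]
at an edge. There is a reproducing vector $v$ at $\xi$, supported in $R\le s+4$, with $\|v\|^2\le CB$.
\end{lemma}

\begin{proof}
For $s\ge1$, dilate by $s$ and apply Lemma \ref{lem:smooth} with $t=s^2$. The factor $|Z|^{2(\nu-\beta)}$ is removed locally by a change of frame. This gives $v$, and shows that $B=1+O(s^{-2})$. For $s$ in a bounded subinterval of $[1,\infty)$, the section $Z$ at an edge and the section $1$ at a tip give $B\ge c$.

Let $s\le1$. At an edge, the estimate for $B$ follows from \eqref{ML} and $1/\Gamma(\lambda_0)\asymp\nu$. The monomials are still orthogonal on $\{r<2,\ |W|<1\}$. So the Bergman density of this set at $\xi$ is at most
\[C\sum_j\lambda_j4^{-\lambda_j}s^{2\lambda_j-2}\le CB .\]
At a tip, the section $1$ again gives $B\ge c$. A holomorphic function $g$ on $\{r<3\}$ extends over the vertex by normality. The maximum principle then gives $|g(\xi)|\le\sup_{r=2}|g|\le C\|g\|_{L^2(r<3)}$.
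\end{proof}

\subsection{The local problem}

Let $\mathcal U_{\hbar,\nu}$ be the trivial bundle on $U$ with weight $e^{-\varphi/\hbar^2}|z|^{2(\nu-\beta)}$, metric $\hbar^{-2}\omega$ and measure $\hbar^{-2n}dV$. It is a $\Lambda$-space, by \eqref{dem} applied to the comparable Ricci-flat volume form. We write $u=u(\hbar,\nu;x)$ for its Bergman density.

Multiplying the frame of $L^k$ by an integer power of $z$ identifies $L^k|_U$ with $\mathcal U_{\hbar,\nu}$ for $\hbar=k^{-1/2}$ and $\nu=\nu_k$.

Let $\delta_c$ be the holomorphic dilation of $\cC$ which multiplies $r$ by $c$. Choose matrices $A_y$, smooth in $y$, which reduce the complex Hessian of $\varphi_0$ at $y$ to the identity. Put
\[\Theta(Z,W)=\big(\delta_{\hbar e^{-\psi(y)/2}}Z,\ y+\hbar A_yW\big).\]
The point $x$ with coordinates $(\varrho,\theta,y)$ is $\Theta(\xi)$, where $s=\varrho/\hbar$.

Expand the coefficients in \eqref{pot} in Taylor series at $w=y$. The \emph{degree} of a term is its exponent of $r$ plus its degree in $w-y$ and $\bar w-\bar y$. The terms of degree at most $2$ are $e^{\psi(y)}r^2$, the Hermitian part of the Hessian of $\varphi_0$, and real parts of holomorphic functions. Hence
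\begin{equation}\label{Phi}
\hbar^{-2}\varphi\circ\Theta=\Re(\text{holomorphic})+R^2+\Phi,\qquad
\Phi\sim\sum_{\gamma>0}\hl\,\Phi_{\gamma,l},
\end{equation}
where $\Phi_{\gamma,l}$ comes from the terms of degree $2+\gamma$. On compact subsets of the model, this expansion can be differentiated in $Z$, $W$, $y$ and $\log\hbar$.

After a change of frame, $\Theta^*\mathcal U_{\hbar,\nu}$ is therefore a piece of the model, with the weight multiplied by $e^{-\Phi}$ and the measure multiplied by
\[\mathcal J=(\omega_0+dd^c\Phi)^n/\omega_0^n .\]

Call a family $F$ of functions on the model \emph{tempered} if for every $N$ there is a $p$ with
\[\Big|F-\sum_{\gamma\le N}\hl F_{\gamma,l}\Big|\le C\hbar^N\jp R^p,\]
where each $F_{\gamma,l}$ and each of its $y$-derivatives is bounded by a power of $\jp R$. Tempered families form an algebra. Put $\epsilon=\gamma_0/12$ and $\cO=\{R<\hbar^{-\epsilon}\}$.

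\begin{lemma}\label{lem:temp}
The families $1_\cO e^{-\Phi}$ and $V=1_\cO(e^{-\Phi}\mathcal J-1)$ are tempered, with leading terms $1$ and $0$. On $\cO$ we have $|\Phi|+|dd^c\Phi|_{\omega_0}+|V|\le C\hbar^{\gamma_0/4}$.
\end{lemma}

\begin{proof}
Each term of $\varphi$ has $dd^c$ bounded, with respect to $\omega_0$, as $r\to0$. This is clear if its exponent of $r$ exceeds $2$. The other terms are functions of $w$ times $1$, $r^2$, $z^j$ or $\bar z^j$, and $|dz^j|_{\omega_0}=Cr^{j/\beta-1}$ with $j>\beta$. The same applies to the Taylor remainders.

Thus $\Phi_{\gamma,l}$, $dd^c\Phi_{\gamma,l}$ and their $y$-derivatives are bounded by powers of $\jp R$. Truncating \eqref{Phi} at $\gamma\le N$ leaves an error $O(\hbar^N\jp R^{N+2})$ in both $\Phi$ and $dd^c\Phi$ on $\cO$. The choice $N=\gamma_0/2$ gives the stated bound.

Since $1-1_\cO\le(\hbar^\epsilon\jp R)^p$ for every $p$, the family $1_\cO$ is tempered with expansion $1$. Finally, $\mathcal J$ is a polynomial in $dd^c\Phi$, and Taylor's formula applies to $e^{-\Phi}$.
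\end{proof}

\section{The outer regime}\label{sec:out}

Let $\cD$ denote any product of $q\ge0$ vector fields, each of which is $\varrho\partial_\varrho=s\partial_s$, a vector field on $\mathcal Y$, or a coordinate derivative in $w$ at fixed $\varrho$.

By homogeneity, $\varrho^{2j}a_j(x)$ is the value of $a_j[\omega_0+dd^c\Phi]$ at $((1,\theta),0)$, where $\Phi$ is formed with $\varrho$ in place of $\hbar$. By \eqref{Phi} it has a differentiable expansion in terms $\varrho^\gamma(\log\varrho)^l$, whose leading term is that of the model. Substituting $\varrho=\hbar s$ gives, for every $N$,
\begin{equation}\label{aj}
\Big|\cD\Big(\hbar^{2j}a_j-\sum_{\gamma\le N}\hl\,a_{j,\gamma,l}\Big)\Big|\le Cs^{-2j}(\hbar s)^N .
\end{equation}
Here $a_{j,\gamma,l}$ is $s^{\gamma-2j}$ times a polynomial in $\log s$, with coefficients smooth in $(\theta,w)$. At an edge the model is flat, so $a_{j,0,0}=0$ for $j\ge1$.

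\begin{proposition}\label{prop:out}
For $s\ge1$ and every $J\ge0$,
\[\Big|u-\sum_{j<J}\hbar^{2j}a_j\Big|\le Cs^{-2J}.\]
\end{proposition}

\begin{proof}
Rescale by $\Theta$, with $\varrho$ in place of $\hbar$. On a fixed small ball about $((1,\theta),0)$, the weight becomes $e^{-s^2(R^2+\Phi)}$ after a change of frame. The potentials $R^2+\Phi$ are bounded in $C^\infty$ there, and their K\"ahler forms are comparable to $\omega_0$. Apply Lemma \ref{lem:smooth} with $t=s^2$.
\end{proof}

\section{The inner regime}\label{sec:in}

\begin{proposition}\label{prop:in}
There are functions $u_{\gamma,l}(s,\theta,w;\nu)$, with $u_{0,0}=B$, such that for every $N$ there is a $p$ with
\[\Big|u-\sum_{\gamma\le N}\hl\,u_{\gamma,l}\Big|\le C\hbar^N\jp s^pB .\]
Each $|\cD u_{\gamma,l}|$ is bounded by $B$ times a power of $\jp s$.
\end{proposition}

\begin{proof}
In this proof, inner products and $P$ refer to the model. Take $v$ from Lemma \ref{lem:model}, and put $K_\xi=Pv$ and $T=PVP$. By Lemma \ref{lem:temp} and \eqref{wt},
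\begin{equation}\label{K}
\|T\|\le C\hbar^{\gamma_0/4},\qquad\|K_\xi\|^2=B,\qquad\|\jp R^pK_\xi\|\le C\jp s^pB^{1/2}.
\end{equation}

Suppose first that $s\le\hbar^{-\epsilon}/2$. Multiplying the measure of the model by $1+V$ gives another $\Lambda$-space with the same holomorphic $L^2$ sections. Their squared norm is now $\langle(1+T)g,g\rangle$. So the functional $g\mapsto\langle g,K_\xi\rangle$ has squared norm $\langle(1+T)^{-1}K_\xi,K_\xi\rangle$.

On $\cO$, this space has the same $L^2$ norm as $\Theta^*\mathcal U_{\hbar,\nu}$. Apply Lemma \ref{lem:comp} to $v/(1+V)$, taking for $f$ a small multiple of $\min\{(R-s-4)_+,\hbar^{-\epsilon}/4\}$. We obtain
\begin{equation}\label{toep}
u=e^{-\Phi(\xi)}\langle(1+T)^{-1}K_\xi,K_\xi\rangle+O(\hbar^\infty B).
\end{equation}
By \eqref{K}, finitely many terms of the Neumann series give \eqref{toep} up to $O(\hbar^NB)$. In these terms, insert the tempered expansions of $V$ and $e^{-\Phi}$. By \eqref{wt} and \eqref{K}, each product containing a remainder is $O(\hbar^N\jp s^pB)$ for some $p$.

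This proves the expansion for $s\le\hbar^{-\epsilon}/2$. It also shows that $u_{\gamma,l}$ is a finite sum of expressions
\begin{equation}\label{coef}
E(\xi)\,\langle V_1PV_2\cdots PV_iK_\xi,K_\xi\rangle,\qquad i\ge0,
\end{equation}
where $E$ is a coefficient of $e^{-\Phi}$ and $V_1,\dots,V_i$ are coefficients of $V$. These expressions are defined for all $s$ and are $O(\jp s^pB)$.

For $s\ge\hbar^{-\epsilon}/2$, the function $u$ is bounded by Proposition \ref{prop:out}, and $\hbar^N\jp s^{N/\epsilon}\ge c$. So the expansion holds there as well, after increasing $p$.

It remains to differentiate \eqref{coef}. The factor $E$ and its derivatives $\cD E$ are bounded by powers of $\jp s$. Derivatives in $w=y$ fall only on $E$ and the $V_j$. Up to the square root of the model weight at $\xi$, the vector $K_\xi$ is antiholomorphic in $\xi$. On a ball of radius $cs\jp s^{-2}$ about $\xi$, that weight and $B$ vary by bounded factors. Cauchy's estimate and \eqref{K} now give the required bounds.
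\end{proof}

\section{The global Bergman kernel}\label{sec:true}

\begin{theorem}\label{thm:full}
Fix $N\ge1$ and put
\[b_{\gamma,l}=u_{\gamma,l}-\chi(s)\sum_{j\le N}a_{j,\gamma,l}.\]
For every $\cD$ we have $|\cD b_{\gamma,l}|\le C\jp s^{\gamma-2N-1}B$ and
\begin{equation}\label{full}
\Big|\cD\Big(u-\chi\sum_{j\le N}\hbar^{2j}a_j-\sum_{\gamma\le2N}\hl\,b_{\gamma,l}\Big)\Big|\le C\hbar^{2N}B .
\end{equation}
The same estimate holds with $k^{-n}\rho_k$ in place of $u$, for $\hbar=k^{-1/2}$ and $\nu=\nu_k$.
\end{theorem}

\begin{proof}
\emph{Step 1: derivatives.}
The two propositions give $u\le CB$. In the coordinates $(\log\varrho,\theta,w)$, the weight of $\mathcal U_{\hbar,\nu}$ varies by a bounded factor on boxes of side $\hbar^2$. The density $u$ is this weight times the squared norm of an $\ell^2$-valued holomorphic function. Cauchy's estimate therefore gives
\begin{equation}\label{crude}
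|\cD u|\le C\hbar^{-2q}B .
\end{equation}
On unit boxes, $B$ and $\jp s$ vary by bounded factors, and $\|F\|_{C^q}^2\le C\|F\|_{C^0}\|F\|_{C^{2q}}$. Apply this inequality to the remainder of order $2J$ in Proposition \ref{prop:out}, and to the remainder of order $2N+4q$ in Proposition \ref{prop:in}. Absorbing the surplus terms of the two series gives, for all $J$ and $N$,
\begin{align}
\Big|\cD\Big(u-\sum_{j<J}\hbar^{2j}a_j\Big)\Big|&\le C\hbar^{-2q}s^{-2J}\qquad(s\ge1),\label{O}\\
\Big|\cD\Big(u-\sum_{\gamma\le N}\hl\,u_{\gamma,l}\Big)\Big|&\le C\hbar^N\jp s^{p}B,\qquad p=p(N,q).\label{I}
\end{align}

\emph{Step 2: matching.}
We claim that for $s\ge1$ and every $J$,
\begin{equation}\label{match}
d_{\gamma,l}:=\cD\Big(u_{\gamma,l}-\sum_{j<J}a_{j,\gamma,l}\Big)=O(s^{\gamma-2J+1}).
\end{equation}
Since $\cD a_{j,\gamma,l}=O(s^{\gamma-2j+1})$, it suffices to show that, for any $A>0$, we have $d_{\gamma,l}=O(s^{-A})$ once $J$ is large enough.

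Put $K=\gamma+2$. By \eqref{aj}, \eqref{O} and \eqref{I},
\[\Big|\sum_{\gamma'\le K}\hbar^{\gamma'}(\log\hbar)^{l'}d_{\gamma',l'}\Big|\le C\big(\hbar^Ks^p+\hbar^{-2q}s^{-2J}\big),\]
where $p$ does not depend on $J$. Fix $(s,\theta,w,\nu)$ with $s$ large, and take $\hbar=\tau s^{-Q}$ with $\tau\in[1,2]$ and $Q=p+A+2$. The functions $\tau^{\gamma'}(\log\tau)^{l'}$ are linearly independent on $[1,2]$. Hence, for some $l_0$,
\[s^{-Q\gamma}|d_{\gamma,l}|\le C(\log s)^{l_0}\big(s^{p-QK}+s^{2qQ-2J}\big).\]
For large $J$ this gives $d_{\gamma,l}=O(s^{-A})$, and proves \eqref{match}.

The bound for $\cD b_{\gamma,l}$ follows from \eqref{match} with $J=N+1$ when $s\ge2$, and from Proposition \ref{prop:in} when $s\le2$.

\emph{Step 3: the remainder.}
Let $F$ be the function differentiated in \eqref{full}. Use \eqref{I} and \eqref{aj} at order $2N+1$. For some $p\ge1$,
\[\cD F=\sum_{2N<\gamma\le2N+1}\hl\,\cD b_{\gamma,l}+O(\hbar^{2N+1}\jp s^pB).\]
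These $\cD b_{\gamma,l}$ are $O(B)$. So \eqref{full} holds for $s\le\hbar^{-1/p}$.

For $s\ge\hbar^{-1/p}$ we have $\chi=1$. If $J$ is large, \eqref{O} and \eqref{match} give
\[\cD F=\sum_{N<j<J}\cD\Big(\hbar^{2j}a_j-\sum_{\gamma\le2N}\hl\,a_{j,\gamma,l}\Big)+O(\hbar^{2N}).\]
By \eqref{aj}, each summand is $O(s^{-2j}(\hbar s)^{2N})=O(\hbar^{2N})$. This proves \eqref{full}.

\emph{Step 4: passage to $M$.}
The manifold $M$ is Zariski open in a projective manifold, so it admits a complete K\"ahler metric \cite{Dem}. We construct a volume form $\Omega$, comparable to $dV$, with $\Ric\Omega\ge-C\omega$.

Near a tip, take the volume form of the cone. Near an edge with defining section $\sigma$, take
\[\Omega=|\sigma|^{2\beta-2}e^{-A|\sigma|^2}\Omega_0,\]
where $\Omega_0$ and the norm on $\sigma$ are smooth. On $M$, the form $\Ric\Omega$ is the sum of $A\,dd^c|\sigma|^2$ and a form smooth across $D$. Near $D$ we have
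\[dd^c|\sigma|^2\ge c\,dd^c|z|^2-C\,dd^c|w|^2,\qquad dd^c|w|^2\le C\omega .\]
So a large $A$ gives the bound. Extend $\Omega$ arbitrarily over the remaining compact part of $M$.

By \eqref{dem}, $(k\omega,L^k,k^ndV)$ is a $\Lambda$-space for large $k$. Its Bergman density is $k^{-n}\rho_k$.

Each $x$ in a smaller chart has a reproducing vector with $\|v\|^2\le CB$, supported within $\omega$-distance $C\hbar$ of $x$. This follows from Lemma \ref{lem:smooth} if $s\ge1$, and from Lemmas \ref{lem:model} and \ref{lem:temp} if $s\le1$. Lemma \ref{lem:comp}, with $\ell=c/\hbar$, gives
\[|k^{-n}\rho_k-u|\le Ce^{-c'/\hbar}B .\]
In particular $k^{-n}\rho_k\le CB$, so \eqref{crude} holds for $k^{-n}\rho_k$ too. Interpolation yields $\cD(k^{-n}\rho_k-u)=O(\hbar^\infty B)$.
\end{proof}

This proves the expansion in Theorem \ref{thm:main}. For its last assertion, take $N=1$ and $\eta'<\gamma_0$. The terms with $\gamma>0$ are $O(\hbar^{\eta'}B)$. The others sum to $B+\chi(\hbar^2a_1-a_{1,0,0})$, which is $B(1+O(\hbar^{\eta'}))$ by \eqref{aj}.

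Irrational powers of $k$ do occur. Let $n=1$, $\alpha=0$, $p=1/\beta>1$, and $\varphi=|z|^{2\beta}+|z|^2$ near the cone point. By rotational symmetry, the limit of $u$ at $z=0$ is $\|1\|^{-2}$. Expanding this integral gives
\[k^{-1}\rho_k(0)=p\,\big(1-(p-1)\Gamma(p+1)k^{1-p}+o(k^{1-p})\big).\]

\section{Application to K\"ahler--Einstein metrics}\label{sec:app}

\subsection{Canonical metrics are conic}\label{sec:ex}

Let $\omega$ be a K\"ahler--Einstein metric with angle $2\pi\beta<2\pi$ along a smooth divisor. By \cite[Theorems 1 and 2]{JMR}, its local potential $\varphi$ has a differentiable expansion in terms $r^{i+j/\beta}(\log r)^l$, with no logarithms at exponents up to $2$. Moreover $|z|^{2-2\beta}\varphi_{z\bar z}$ extends continuously and positively to $D$.

It follows that the terms of exponent at most $2$ are $e^{\psi(w)}r^2$ and functions harmonic in $z$. This is \eqref{pot}. If $c_1(L,h)=\omega$ on $M$, then $(L,he^\varphi)$ is flat on $U$. It therefore has a holomorphic frame of squared norm $|z|^{-2\alpha}$, where $\alpha$ is determined modulo $1$ by the holonomy.

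Next let $(X,L)$ be a smoothable Calabi--Yau variety, $n\ge3$, whose singularities are isomorphic to vertices of strongly regular Calabi--Yau cones. Its Ricci-flat metric has bounded local potentials $\varphi$. By \cite[Theorem 1.4]{HS}, in suitable holomorphic charts $\phi=\varphi-r^2$ satisfies $|\nabla^jdd^c\phi|=O(r^{\lambda-j})$ for some $\lambda>0$ and all $j$. Polyhomogeneity of such metrics is proved in \cite{Ben}. We recall the argument in the form we need.

All remainders in this paragraph are understood with derivatives. By \cite[\S2.1.3]{HS}, a bounded function whose Laplacian on the cone is $O(r^A)$, $A>0$, is a finite sum of homogeneous harmonic functions plus $O(r^{A'+2})$, for every $A'<A$. Also, each term $r^\mu(\log r)^lg(\theta)$ with $\mu>0$ is the Laplacian of a finite sum of such terms with exponent $\mu+2$. Now
\[\Delta_{\cC}\phi=\log(\omega^n/\omega_0^n)+\mathcal Q(dd^c\phi),\]
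where $\mathcal Q$ is analytic and vanishes to second order. The first term on the right is $O(r^\lambda)$ and harmonic, hence has a complete expansion. If $dd^c\phi$ is known modulo $O(r^A)$, then $\mathcal Q(dd^c\phi)$ is known modulo $O(r^{A+\lambda})$. Iteration gives a complete expansion of $\phi$.

The terms of exponent at most $2$ are pluriharmonic, because $dd^c\phi\to0$. The link has positive Ricci curvature, so $b_1(\mathcal Y)=0$ and a change of frame removes them. Thus Theorem \ref{thm:main} applies to both families.

\subsection{The second coefficient}

Assume the hypotheses of Theorem \ref{thm:csck}, and let $\Delta=\operatorname{tr}_{\omega_0}dd^c$. We first construct an analogue of Bochner coordinates.

\begin{lemma}\label{lem:nf}
Each point $y$ of the edge is the centre of a chart, locally depending smoothly on $y$, in which
\[\varphi=R^2+\Re\big(z\overline{G(w)}\big)+F(w)+r^2Q(w)+q\,r^4+(\text{terms of degree}>4)\]
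for a suitable frame. Here $R^2=r^2+|w|^2$, $G$ is a holomorphic quadratic form, $F$ is a polynomial of bidegree $(2,2)$, $Q$ is a Hermitian form, and $q\in\mathbb R$.
\end{lemma}

\begin{proof}
Since $|z|^2=r^{2/\beta}$ and $2/\beta>2$, Taylor expansion in $z$ shows that the form \eqref{pot} is preserved by holomorphic coordinate changes preserving $D$. Normalize the terms of degree at most $2$ as in \eqref{Phi}. We proceed by induction over the finitely many $\gamma\in\mathcal E\cap(0,2]$.

Let $\phi$ be the part of degree $2+\gamma$, and suppose that all lower parts are in normal form. The scalar curvature is $-\Delta^2(\varphi-R^2)$ plus nonlinear terms. These have degree at least $2\min\{\gamma,1/\beta\}-2>\gamma-2$. Hence $\Delta^2\phi$ is constant.

Call a term \emph{regular} if it is $r^{|j|/\beta+2a}e^{ij\theta}$ times a monomial in $w,\bar w$, where $a\ge0$ is an integer. The operator $\Delta$ preserves the span of the regular terms. We claim that all terms of $\phi$ are regular.

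Otherwise, fix a Fourier mode $j$ containing irregular terms. Among them choose one, with radial factor $r^\mu(\log r)^l$, for which $\mu$ is least and then $l$ is greatest. By \eqref{pot}, $\mu>2$. The normal part of $\Delta^2$ has indicial polynomial
\[I(\mu)=\tfrac1{16}\big(\mu^2-j^2/\beta^2\big)\big((\mu-2)^2-j^2/\beta^2\big).\]
If $I(\mu)\ne0$, then $\Delta^2\phi$ contains an irregular term with factor $r^{\mu-4}(\log r)^l$. If $I(\mu)=0$, then $\mu$ is a simple root, equal to $|j|/\beta$ or $|j|/\beta+2$. In that case $l\ge1$, and $\Delta^2\phi$ contains an irregular term with factor $r^{\mu-4}(\log r)^{l-1}$. Both cases contradict the constancy of $\Delta^2\phi$.

Thus $\phi$ is the real part of a polynomial in $z,r^2,w,\bar w$. For a holomorphic monomial $g$, we remove $\Re g$ by a change of frame, $2\Re(g\bar w_i)$ by the new coordinate $w_i+g$, and $2\beta r^2\Re g$ by the new coordinate $ze^g$. Apart from this, these changes affect only higher degrees in $2+\mathcal E$.

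The remaining monomials $z^jr^{2a}w^\sigma\bar w^{\sigma'}$ have $a+|\sigma'|\ge2$, and also $a+|\sigma|\ge2$ if $j=0$. Since $1/\beta>1$, those of degree at most $4$ are among the ones listed. All the coordinate changes depend smoothly on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:csck}]
The discs $\{w=0\}$ of these charts cover a neighbourhood of the edge, by the inverse function theorem. All preceding estimates are uniform in $y$. So it suffices to work on one such disc, where $\varrho=r$. For now let $t=s^2=kr^2$.

Write $\Psi=F+r^2Q+qr^4$ and $\tau=\operatorname{tr}Q=\operatorname{tr}_{\omega_D}dd^c\psi(y)$. Then
\[\Delta\Psi=\Delta F+Q+(\tau+4q)r^2,\qquad S_D(y)=-\Delta^2F,\]
and $S=-\Delta^2\Psi=S_D-2\tau-4q$. Therefore $H(y)=-4q$.

\emph{The inner terms.} Only the linear terms of \eqref{toep} contribute at orders $0<\gamma\le2$. The function $K_\xi$ does not depend on $W$, so we may replace $V$ by its Gaussian mean in $W$. The term $\Re(Z\bar G)$ is harmonic, vanishes at $W=0$ and has mean zero. It contributes nothing.

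The mean of $F$ is $\frac12\Delta^2F$, and the mean of $Q$ is $\tau$. Hence the mean of $\Psi-\Delta\Psi$ is
\[S_D/2-\tau+q(r^4-4r^2).\]
On the normalized monomial $Z^j$, the expectations of $r^2$ and $r^4$ are $\lambda_j$ and $\lambda_j(\lambda_j+1)$. So the only coefficient with $0<\gamma\le2$ that can be nonzero is
\begin{align*}
u_{2,0}&=\frac{e^{-t}}\beta\sum_j\frac{t^{\lambda_j-1}}{\Gamma(\lambda_j)}\Big(\frac S2+q\big((\lambda_j-1)(\lambda_j-2)-t^2\big)\Big)\\
&=\frac S2B+q\,t^2(B''+2B').
\end{align*}

\emph{The outer terms.} By \eqref{match} with $\gamma=0$, the function $B-1$ and its derivatives decrease rapidly as $t\to\infty$. So does $u_{2,0}-S/2$. Applying \eqref{match} again shows that $a_{2,\gamma,l}=0$ on the disc for all $\gamma\le2$.

Choose $\eta>0$ small, so that $\mathcal E$ does not meet $(2,2+\eta]$. Then \eqref{aj} gives $\chi\hbar^4a_2=O(\hbar^{2+\eta})$. Theorem \ref{thm:full} with $N=2$ yields
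\begin{equation}\label{two}
k^{-n}\rho_k=B+\hbar^2u_{2,0}+O(\hbar^{2+\eta}B).
\end{equation}

\emph{The distance.} Let $x$ lie on the disc, at $r=r_x$. We measure lengths with $\pi\omega$, for which $r$ is the radial distance in the model. The radial segment from $x$ to $D$ has length $r_x+\frac23qr_x^3+O(r_x^{3+\eta})$.

Any shorter curve from $x$ to $D$ stays in $R\le3r_x$, where the metric is $1+O(r_x)$ times the model metric. Its model length is at least $(r_x^2+\max|w|^2)^{1/2}$. Hence $|w|\le Cr_x^{3/2}$ along it.

In that region, use the coframe $(dz^\beta,dw)$. The normal entry of the metric is $1+4qr^2+O(r_x^{2+\eta})$, and the mixed entries are $O(r_x^{3/2})$. So $|dr|^{-1}=1+2qr^2+O(r_x^{2+\eta})$ there, and the curve is shorter than the segment by at most $O(r_x^{3+\eta})$. We conclude that
\[\pi k\operatorname{dist}(x,D)^2=t\big(1+\tfrac43q\hbar^2t+O(r_x^{2+\eta})\big).\]

For $i\ge1$ and every $p$, we have $|(t\partial_t)^iB|\le C\jp t^{-p}B$. Thus passing to the variable $\pi k\operatorname{dist}(x,D)^2$ in \eqref{two} adds $-\frac43qt^2B'$ to $u_{2,0}$ and preserves the error term. The second coefficient becomes
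\[\frac S2B+q\,t^2\Big(B''+\frac23B'\Big),\]
which is the stated one. Replacing $H(y)$ by $H(x)$ changes it by $O(\hbar B)$.

Finally, suppose that $\Ric\omega=\kappa\omega$. Then $\log(\omega^n/\omega_0^n)+\kappa\varphi$ is bounded and pluriharmonic, so it extends across $D$. Restricting it to $D$ gives $\Ric\omega_D-dd^c\psi=\kappa\omega_D$. Hence $\tau=S_D-(n-1)\kappa$. Together with $S=n\kappa$, this gives $H=S_D-(n-2)\kappa$.
\end{proof}

\subsection{The local Riemann--Roch formula}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
On compact subsets of $M$ we use Lemma \ref{lem:smooth}. By a partition of unity, we may therefore assume that $f$ is supported in a chart. We apply Theorem \ref{thm:full} with $N=2$, and note that $\hbar\jp s$ is bounded.

At a tip we get $k^{-n}\rho_k=1+\chi\hbar^2S/2+O(\jp s^{-3})$, with $S=O(r^{-2})$. Since $n\ge2$, the error and the removal of $\chi$ contribute $O(\hbar^3)$ to the integral.

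At an edge, fix a small $\eta\in(0,\gamma_0)$. By \eqref{aj} we have $S=O(\varrho^{\eta-2})$ and $a_2=O(\varrho^{\eta-4})$. Hence
\[k^{-n}\rho_k=B+\chi\hbar^2S/2+O(\hbar^\eta\jp s^{-3}B).\]
Also
\[f\,dV=\big(f|_D+O(\varrho^\eta)\big)\,\frac\beta{2\pi}\,d(\varrho^2)\,d\theta\,\frac{\omega_D^{n-1}}{(n-1)!}.\]
Lemma \ref{lem:model} gives $\int_0^1B\,dt\le C$, uniformly in $\nu$. So the error and the removal of $\chi$ contribute $O(\hbar^{2+\eta})$. For the same reason,
\[\int f(B-1)\,dV=\hbar^2\beta\int_0^\infty(B-1)\,dt\int_Df\,\frac{\omega_D^{n-1}}{(n-1)!}+O(\hbar^{2+\eta}).\]
By \eqref{ML}, as $\sigma\downarrow0$,
\[\beta\int_0^\infty e^{-\sigma t}B\,dt=\frac{(1+\sigma)^{-\nu/\beta}}{1-(1+\sigma)^{-1/\beta}}=\frac\beta\sigma+\frac{1+\beta}2-\nu+O(\sigma).\]
Therefore $\beta\int_0^\infty(B-1)\,dt=\frac{1+\beta}2-\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RT}]
Pass to a subsequence along which each $\nu_{k+i}$ converges, say to $\nu^i\in[0,1]$. For $t>0$, the series \eqref{ML} is continuous in $\nu\in[0,1]$, and $B_0=B_1$. Evaluating at points with $k\varrho^2=t$, Theorem \ref{thm:main} gives $\sum_ic_iB_{\nu^i}(t)=1$. Equivalently,
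\[e^t=\sum_{\lambda>0}c(\lambda)\frac{t^{\lambda-1}}{\Gamma(\lambda)},\qquad
c(\lambda)=\frac1\beta\sum_{i:\ \beta\lambda-\nu^i\in\mathbb Z}c_i .\]
Comparing powers of $t$ shows that $c$ is the indicator function of the positive integers. But $c$ has period $1/\beta$, so $1/\beta$ is an integer.
\end{proof}

\end{document}
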